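\documentclass[10pt]{article}
\usepackage[a4paper,left=35mm,right=35mm,top=34mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\del{\partial}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\dx{\,{\rm d}x}
\def\dl{\,{\rm d}\lambda}
\def\dm{\,{\rm d}\mu}
\def\one{\mathds{1}}
\def\weak{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of the existence of an optimal\\ sound absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Helmholtz equation in a planar domain bounded in part by an
absorbing wall, which is modeled by a complex Robin condition. Magoul\`es, Nguyen,
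Omnes and Rozanova-Pierrat showed that the infimum of the acoustic energy over a class
of walls with the $\eps$-cone property is realized by an admissible wall, once the
length measure on it is replaced by a suitable larger measure. We give a short proof
of this theorem. The boundary terms are handled by one inequality comparing two walls,
which follows from the divergence theorem. No fractional Sobolev estimates, no trace
theory for general measures and no uniform a priori estimate are required. The proof
also shows that the optimal measure has a density between $1$ and $1/\sin\eps$.
\end{abstract}

\section{Introduction}

The amount of sound absorbed by a wall depends on its shape as well as on its
material, so it is natural to ask for the best shape. The difficulty is that a
sequence of walls may oscillate faster and faster. The limit wall is then shorter than
the walls approximating it, while the lost length continues to absorb. Magoul\`es,
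Nguyen, Omnes and Rozanova-Pierrat~\cite[Theorem~2]{MNOR} proved that an optimal
Lipschitz wall exists if this lost length is recorded by a measure $\mu^*$ on the wall.

Their proof uses the compactness and extension theorems of Chenais~\cite{Ch,HP}. To
identify $\mu^*$ it uses the theory of $d$-sets, and to pass to the limit on the wall it
uses uniform trace estimates, an extension operator and a compact embedding for the
spaces $H^\sigma$, $\frac12<\sigma<1$. It also needs a bound on the solutions that is
uniform in the shape. This point is delicate, since the problem is not coercive: the
bound is derived in~\cite{MNOR} by estimating the norm of an inverse operator by the
inverse of the norm, which is not valid in general. Hinz, Rozanova-Pierrat and
Teplyaev~\cite{HRT1,HRT2} extended the method to uniform domains with possibly fractal
boundaries; see also~\cite{HMRRT} for elasticity. Their lemma on the convergence of
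boundary integrals~\cite[Lemma~2.1]{HRT2} rests on a potential theoretic trace theorem
and again on fractional spaces. The same route is taken for uniformly Lipschitz domains
in~\cite[Appendix~A]{WW}.

For Robin problems, the appearance of a weight on the limit boundary is known from the
work of Dancer and Daners~\cite{DD} and of Arrieta and Bruschi~\cite{AB}. Bucur,
Giacomini and Trebeschi~\cite{BGT} obtained general stability results by means of $BV$
functions. Traces on moving boundaries under uniform geometric conditions are studied
in~\cite{Bo,BNC}.

In this article we prove the theorem of~\cite{MNOR} from the theorems of Chenais and
textbook facts about $H^1$ on a single Lipschitz domain. There are two simplifications.
First, we subtract the divergence theorems for two domains and obtain an inequality
between their walls (Lemma~\ref{LemComp}). This one inequality shows that $\mu^*$ is
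carried by the limit wall, that it has a bounded density, and that the boundary
integrals converge. Second, we solve the limit problem first and study the normalized
error. A single compactness and uniqueness argument then replaces the three usual steps:
the uniform bound, the identification of the weak limit, and the passage from weak to
strong convergence.

Several ingredients are classical. Applying the divergence theorem to $|w|^2X$, with
$X$ transversal to the boundary, is a standard proof of the trace inequality on one
domain; see Grisvard~\cite[Lemma~1.5.1.9 and Theorem~1.5.1.10]{Gr} and
Monniaux~\cite{Mo}. Arguing by compactness and uniqueness is standard for noncoercive
problems. The lower bound on $\mu^*$ is the lower semicontinuity of the perimeter, and
the reduction of boundary integrals to smooth functions is also used
in~\cite{MNOR,HRT2}, following Capitanelli.

Section~\ref{SecModel} describes the model and proves that it is well posed.
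Section~\ref{SecShape} states and proves the existence theorem. The results that we
quote are listed in Appendix~\ref{App}.

\section{The model and its well-posedness}\label{SecModel}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain (domains are connected), let $\nu$
be its outer unit normal, and let $\lambda$ be the one-dimensional Hausdorff measure.
The boundary contains a Dirichlet part $\Gamma_D$ and a Neumann part $\Gamma_N$. Their
union $\Sigma$ consists of finitely many closed arcs. The remaining part
$\Gamma=\del\Omega\setminus\Sigma$, assumed nonempty, is called the \emph{wall}. At the
frequency $\omega>0$ the acoustic pressure satisfies
\begin{equation}\label{Helm}
\begin{cases}
\Delta u+\omega^2u=f\quad\text{in }\Omega,\\
u=g\ \text{ on }\Gamma_D,\qquad \del_\nu u=0\ \text{ on }\Gamma_N,\qquad
\del_\nu u+\alpha u=h\ \text{ on }\Gamma.
\end{cases}
\end{equation}
Here $f\in L_2(\Omega)$, $g\in H^{1/2}(\Gamma_D)$, $h\in H^1(\Omega)$, and
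$\alpha\in C(\overline\Gamma)$ has $\operatorname{Re}\alpha>0$ and
$\operatorname{Im}\alpha<0$. Functions are complex valued, and a function and its trace
are denoted by the same letter.

Let $\mu=\theta\lambda|_\Gamma$, where $\theta$ is bounded and $\theta\ge1$. Put
$V(\Omega)=\{v\in H^1(\Omega):v=0\text{ on }\Gamma_D\}$ and
\begin{equation}\label{Forms}
\begin{aligned}
a(w,v)&=\int_\Omega(\nabla w\cdot\nabla\bar v-\omega^2w\bar v)\dx
        +\int_\Gamma\alpha w\bar v\dm,\\
\ell(v)&=-\int_\Omega f\bar v\dx+\int_\Gamma h\bar v\dm.
\end{aligned}
\end{equation}
A \emph{weak solution for $(\Omega,\mu)$} is a function $u\in H^1(\Omega)$ such that
$u=g$ on $\Gamma_D$ and $a(u,v)=\ell(v)$ for all $v\in V(\Omega)$. For $\mu=\lambda$ this
is the usual weak form of~\eqref{Helm}. The following result is known
(see~\cite[Theorem~1]{MNOR}); we include the standard proof.

\begin{theorem}\label{ThWP}
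If $z\in V(\Omega)$ and $a(z,v)=0$ for all $v\in V(\Omega)$, then $z=0$. Consequently
there is exactly one weak solution for $(\Omega,\mu)$, denoted by $u(\Omega,\mu)$.
\end{theorem}

\begin{proof}
Since $\operatorname{Im}a(z,z)=0$, we have $z=0$ on $\Gamma$. Let $O$ be an open disc
centered on $\Gamma$ and disjoint from $\Sigma$. Extended by zero, $z$ belongs to
$H^1(O)$, and testing with $v\in C_c^\infty(O)$ gives $\Delta z+\omega^2z=0$ in $O$.
Solutions of this equation are real analytic. As $z$ vanishes on the nonempty open set
$O\setminus\overline\Omega$, it vanishes in $O$, and then in the connected set $\Omega$.

The form $a$ differs from the inner product of $H^1(\Omega)$ by a compact form. After
subtracting a lifting of $g$, existence thus follows from the Fredholm alternative.
\end{proof}

\section{Shape design problem}\label{SecShape}

We now keep $\Gamma_D$ and $\Gamma_N$ fixed and let the wall vary. Fix bounded Lipschitz
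open sets $D$ and $G$, and numbers $0<\eps<\pi/2$ and $\hat c>0$. An open set $\Omega$
has the \emph{$\eps$-cone property} if each $x\in\del\Omega$ admits a unit vector
$\xi_x$ such that, for every $y\in\overline\Omega\cap B(x,\eps)$,
\begin{equation}\label{Cone}
\{z:\ (z-y)\cdot\xi_x>|z-y|\cos\eps,\ |z-y|<\eps\}\subset\Omega .
\end{equation}
Let $\mathcal O$ be the family of open sets $\Omega\subset D$ that have this property
and satisfy $\Sigma\subset\del\Omega$. Given a reference domain $\Omega_0$, the
admissible class $U_{ad}$ of~\cite{MNOR} consists of the connected
$\Omega\in\mathcal O$ whose wall $\Gamma=\del\Omega\setminus\Sigma$ satisfies
\begin{equation}\label{Uad}
\begin{gathered}
\Gamma\subset\overline G,\qquad \Vol(\Omega)=\Vol(\Omega_0),\qquad
M_0\le\lambda(\Gamma)\le M,\\
\lambda(\Gamma\cap B(x,r))\le\hat c\,r\quad\text{for all }x\in\Gamma,\ r>0.
\end{gathered}
\end{equation}
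The parameters are such that $\Omega_0\in U_{ad}$. As in~\cite{MNOR}, $M_0>0$ is the
length of the straight wall, that is, the distance between the two fixed points that
every wall has to join. The bound $M_0\le\lambda(\Gamma)$ therefore follows from the
other conditions, and this is all that we use about $M_0$.

\begin{remark}
The cones in~\eqref{Cone} are open. In~\cite{MNOR} the angle condition is printed with
$\ge$. It has to be read as $>$ for the compactness theorem used there and here, because
a corner of opening exactly $2\eps$ is a limit of wider corners. Nothing else in the
proof depends on this convention.
\end{remark}

For constants $A,B,C\ge0$, the acoustic energy is
\[
J(\Omega,u,\mu)=A\int_\Omega|u|^2\dx+B\int_\Omega|\nabla u|^2\dx+C\int_\Gamma|u|^2\dm,
\]
and the problem is to minimize $J(\Omega,u(\Omega,\lambda),\lambda)$ over $U_{ad}$.

We write $H=H^1(\R^2)$. The trace of $w\in H$ on $\del\Omega$ is the limit in
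$L_2(\del\Omega)$ of smooth approximations of $w$, so its values on $\Sigma$ are the same
for all $\Omega\in\mathcal O$. Thus $V=\{v\in H:v=0\text{ on }\Gamma_D\}$ is a closed
subspace of $H$, and a function $v\in H$ lies in $V$ exactly when
$v|_\Omega\in V(\Omega)$.

We begin with the inequality that compares two walls.

\begin{lemma}\label{LemComp}
There is a constant $K=K(\eps,D)$ such that for all $\Omega,\Omega'\in\mathcal O$, with
walls $\Gamma,\Gamma'$, and all $w\in H$,
\begin{equation}\label{Comp}
\sin\eps\int_{\Gamma'}|w|^2\dl\le\int_\Gamma|w|^2\dl
 +K\,\|w\|_{L_2(\Omega\triangle\Omega')}\,\|w\|_{H}.
\end{equation}
\end{lemma}

\begin{proof}
Fix finitely many smooth functions $\chi_j\ge0$, with supports of diameter less than
$\eps$, whose sum is $1$ on $\overline D$. If the support of $\chi_j$ meets
$\del\Omega'$, choose a point $x$ of the intersection and let $\xi_j$ be the direction
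$\xi_x$ for $\Omega'$. Otherwise let $\xi_j=0$. Set $X=-\sum_j\chi_j\xi_j$. Then
$|X|\le1$ on $\overline D$, and $|\dv X|$ is bounded in terms of $\eps$ and $D$.

Let $y\in\del\Omega'$ be a point where the outer normal $\nu'$ exists. If $\chi_j(y)>0$,
the cone with vertex $y$ and axis $\xi_j$ lies in $\Omega'$, hence on the inner side of
the tangent at $y$. This means that $-\xi_j\cdot\nu'\ge\sin\eps$. Therefore
\[
X\cdot\nu'\ge\sin\eps\quad\text{a.e. on }\del\Omega'.
\]

By density we may assume that $w\in C_c^\infty(\R^2)$. Apply the divergence theorem to
$|w|^2X$ in $\Omega'$ and in $\Omega$, and subtract:
\begin{multline*}
\int_{\Gamma'}|w|^2X\cdot\nu'\dl=\int_\Gamma|w|^2X\cdot\nu\dl
+\int_\Sigma|w|^2X\cdot(\nu-\nu')\dl\\
+\int_D(\one_{\Omega'}-\one_\Omega)\dv(|w|^2X)\dx .
\end{multline*}
Almost everywhere on $\Sigma$ both $\nu$ and $\nu'$ are normal to $\Sigma$, so
$\nu=\pm\nu'$. Since $X\cdot\nu'>0$, the integral over $\Sigma$ is nonpositive. Finally
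$|\dv(|w|^2X)|\le|\dv X|\,|w|^2+2|w|\,|\nabla w|$, and the Cauchy--Schwarz inequality
gives~\eqref{Comp}.
\end{proof}

The next lemma describes the limits of admissible shapes.

\begin{lemma}\label{LemLim}
Every sequence in $U_{ad}$ has a subsequence $(\Omega_n)$, with walls $\Gamma_n$, for
which there are a domain $\Omega\in U_{ad}$ and a measure $\mu$ on its wall $\Gamma$
with the following properties:
\begin{enumerate}
\item $\Vol(\Omega_n\triangle\Omega)\to0$ and
      $\lambda|_\Gamma\le\mu\le\lambda|_\Gamma/\sin\eps$;
\item if $\beta\in C(\R^2)$, and $w_n\weak w$ and $v_n\weak v$ in $H$, then
\begin{equation}\label{BConv}
\int_{\Gamma_n}\beta w_n\bar v_n\dl\to\int_\Gamma\beta w\bar v\dm .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{ThCh}(2), a subsequence converges to an open set $\Omega\subset D$ with
the $\eps$-cone property. The boundaries converge, so $\Sigma\subset\del\Omega$ and
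$\Omega\in\mathcal O$. Since $\lambda(\Gamma_n)\le M$, we may also assume that
$\lambda|_{\Gamma_n}$ converges weakly$^*$ to a measure $\mu$ on $\overline D$, of mass
at most $M$. Put $\kappa=1/\sin\eps$.

If $w_n\weak w$ in $H$, then $w_n\to w$ in $L_2(D)$ and in $L_2(\Gamma)$. In particular
$\|w_n\|_{L_2(\Omega_n\triangle\Omega)}\to0$, and Lemma~\ref{LemComp} yields
\begin{equation}\label{Key}
\limsup_{n\to\infty}\int_{\Gamma_n}|w_n|^2\dl\le\kappa\int_\Gamma|w|^2\dl .
\end{equation}

\textbf{Point 1.} For $w_n=w\in C_c^\infty(\R^2)$, the left side of~\eqref{Key} equals
$\int|w|^2\dm$. Hence $\mu\le\kappa\lambda|_\Gamma$, that is,
$\mu=\theta\lambda|_\Gamma$ with $\theta\le\kappa$. Next, if $Y$ is a smooth vector field
with compact support in $\R^2\setminus\Sigma$, then
\[
\int_\Gamma Y\cdot\nu\dl=\int_\Omega\dv Y\dx=\lim_n\int_{\Omega_n}\dv Y\dx
\le\lim_n\int_{\Gamma_n}|Y|\dl=\int_\Gamma|Y|\,\theta\dl .
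\]
Letting $Y$ tend to $\one_{\{\theta<1\}}\nu$ in $L_1(\Gamma)$, we find that $\theta\ge1$
a.e.

\textbf{Point 2.} Given $\delta>0$, choose $\phi,\psi\in C_c^\infty(\R^2)$ within $\delta$
of $w,v$ in $L_2(\Gamma)$. By~\eqref{Key} applied to $w_n-\phi$, and by Point~1,
\[
\limsup_n\|w_n-\phi\|_{L_2(\Gamma_n)}\le\sqrt\kappa\,\delta,\qquad
\|w-\phi\|_{L_2(\Gamma,\mu)}\le\sqrt\kappa\,\delta,
\]
and likewise for $v$ and $\psi$. The norms of $w_n$ and $v_n$ in $L_2(\Gamma_n)$ are
bounded, again by~\eqref{Key}. So for large $n$, replacing $(w_n,v_n)$ and $(w,v)$ by
$(\phi,\psi)$ changes each side of~\eqref{BConv} by $O(\delta)$. For $(\phi,\psi)$ the
convergence holds by the definition of $\mu$. Letting $\delta\to0$
proves~\eqref{BConv}.

\textbf{Admissibility of $\Omega$.} Clearly $\Vol(\Omega)=\Vol(\Omega_0)$ and
$\lambda(\Gamma)\le\mu(\Gamma)\le M$. The set $\overline\Omega$ is connected, being a
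Hausdorff limit of connected compact sets. A bounded Lipschitz open set has finitely
many components, with disjoint closures, so $\Omega$ is connected too. Each
$x\in\Gamma$ is a limit of points $x_n\in\del\Omega_n$, and $x_n\in\Gamma_n$ for large $n$
because $\Sigma$ is closed. Hence $x\in\overline G$. For $s<r$ we eventually have
$B(x,s)\subset B(x_n,r)$, so that
\[
\lambda(\Gamma\cap B(x,s))\le\mu(B(x,s))
\le\liminf_n\lambda(\Gamma_n\cap B(x_n,r))\le\hat c\,r .
\]
Letting $s\to r$ completes the verification of~\eqref{Uad}.
\end{proof}

We can now prove the existence theorem of~\cite{MNOR}, together with an explicit bound
on the optimal measure.

\begin{theorem}\label{ThMain}
Let $\omega>0$, $f\in L_2(D)$, $g\in H^{1/2}(\Gamma_D)$ and $h\in H^1(D)$, and let
$\alpha\in C(\overline G)$ satisfy $\operatorname{Re}\alpha>0$ and
$\operatorname{Im}\alpha<0$. There are a domain $\Omega_{opt}\in U_{ad}$ and a measure
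$\mu^*$ on its wall $\Gamma_{opt}$ such that
\begin{equation}\label{Dens}
\lambda\le\mu^*\le\frac{\lambda}{\sin\eps}\quad\text{on }\Gamma_{opt}
\end{equation}
and, with $u^*=u(\Omega_{opt},\mu^*)$,
\begin{equation}\label{Opt}
J(\Omega_{opt},u^*,\lambda)\le\inf_{\Omega\in U_{ad}}J(\Omega,u(\Omega,\lambda),\lambda)
=J(\Omega_{opt},u^*,\mu^*).
\end{equation}
In particular, $\mu^*$ is a finite $1$-measure equivalent to $\lambda$, and
$\mu^*(\Gamma_{opt})\ge\lambda(\Gamma_{opt})$. If $\mu^*=\lambda$, the infimum is a
minimum, attained at $\Omega_{opt}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemLim} to a minimizing sequence, obtaining $\Omega_n$, $\Omega$ and
$\mu$. Let $u_n=u(\Omega_n,\lambda)$, and let $u\in H$ be an extension of
$u(\Omega,\mu)$. Extend $f$, $h$ and $\alpha$ to elements of $L_2(\R^2)$, $H$ and
$C(\R^2)$. Denote by $a_n,\ell_n$ the forms~\eqref{Forms} for $(\Omega_n,\lambda)$, and by
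$a,\ell$ those for $(\Omega,\mu)$. We have $\one_{\Omega_n}F\to\one_\Omega F$ in
$L_2(\R^2)$ for each $F\in L_2(\R^2)$. Together with~\eqref{BConv}, this shows that for
fixed $w\in H$ and $v_n\weak v$ in $H$,
\begin{equation}\label{FConv}
a_n(w,v_n)\to a(w,v),\qquad a_n(v_n,w)\to a(v,w),\qquad \ell_n(v_n)\to\ell(v).
\end{equation}

We claim that $t_n=\|u_n-u\|_{H^1(\Omega_n)}$ tends to $0$. Suppose instead that
$t_n\ge\delta>0$ along a subsequence. The function $(u_n-u)/t_n$ belongs to
$V(\Omega_n)$ and has norm $1$. By Theorem~\ref{ThCh}(3) it has an extension $z_n\in V$
that is bounded in $H$ uniformly in $n$. We may assume that $z_n\weak z\in V$. Whenever
$v_n\weak v$ in $V$, the equation for $u_n$ and~\eqref{FConv} give
\begin{equation}\label{Res}
a_n(z_n,v_n)=\frac{\ell_n(v_n)-a_n(u,v_n)}{t_n}\to0,
\end{equation}
because the numerator tends to $\ell(v)-a(u,v)=0$. Taking $v_n=v$ in~\eqref{Res}, we get
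$a(z,v)=0$ for all $v\in V$. By Theorem~\ref{ThWP}, $z=0$ in $\Omega$. Now take $v_n=z_n$.
Then~\eqref{Res}, Rellich's theorem and~\eqref{BConv} give
\[
1=\|z_n\|_{H^1(\Omega_n)}^2
=a_n(z_n,z_n)+(1+\omega^2)\int_{\Omega_n}|z_n|^2\dx-\int_{\Gamma_n}\alpha|z_n|^2\dl\to0 .
\]
This contradiction proves the claim.

By the claim and Theorem~\ref{ThCh}(3), $u_n-u$ has an extension $e_n$ that tends to $0$
in $H$. Thus $u+e_n$ equals $u_n$ in $\Omega_n$ and converges to $u$ strongly in $H$.
The volume terms of $J$ therefore converge, and so does the boundary term,
by~\eqref{BConv}:
\[
J(\Omega_n,u_n,\lambda)\to J(\Omega,u,\mu).
\]
This is the equality in~\eqref{Opt}, for $\Omega_{opt}=\Omega$ and $\mu^*=\mu$. The
bounds~\eqref{Dens} are part of Lemma~\ref{LemLim}, and the inequality in~\eqref{Opt}
follows from $\lambda\le\mu^*$. Since $\Gamma_{opt}$ is a finite union of Lipschitz
arcs, $\lambda$ is a $1$-measure on it, and by~\eqref{Dens} so is $\mu^*$. The last
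assertion is the case $\mu^*=\lambda$ of~\eqref{Opt}.
\end{proof}

\section{Conclusion}

For walls with the $\eps$-cone property, the existence of an optimal shape reduces to
the comparison inequality~\eqref{Comp} and to uniqueness for the limit problem. By
\eqref{Dens}, the oscillations of a minimizing sequence multiply the Robin data
$\alpha$ and $h$ by a factor between $1$ and $1/\sin\eps$. The argument uses the normal
vector, so it does not cover the fractal boundaries treated in~\cite{HRT1,HRT2}.

\appendix
\section{The cone property and traces on a Lipschitz boundary}\label{App}

The following results go back to Chenais~\cite{Ch}. For the first two, see
also~\cite[Theorems~2.4.7 and~2.4.10]{HP}.

\begin{theorem}\label{ThCh}
Let $D$ be a bounded open set, and consider the open subsets of $D$ with the
$\eps$-cone property.
\begin{enumerate}
\item Each of them has a Lipschitz boundary.
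\item Every sequence of them has a subsequence $(\Omega_n)$ for which there is a set
$\Omega$ of the same class with $\Vol(\Omega_n\triangle\Omega)\to0$, and with
$\overline{\Omega}_n\to\overline\Omega$ and $\del\Omega_n\to\del\Omega$ in the Hausdorff
distance.
\item There is a constant $C_E=C_E(\eps,D)$ such that, for each $\Omega$ of the class,
every $w\in H^1(\Omega)$ has an extension to $H^1(\R^2)$ of norm at most
$C_E\|w\|_{H^1(\Omega)}$.
\end{enumerate}
\end{theorem}

On a fixed bounded Lipschitz open set $\Omega$ we use the divergence theorem, the
existence of $H^1$ extensions, and the compactness of the embedding
$H^1(\Omega)\to L_2(\Omega)$ and of the trace $H^1(\Omega)\to L_2(\del\Omega)$. We also
use that each element of $H^{1/2}(\Gamma_D)$ is the trace of a function in
$H^1(\Omega)$. See~\cite[Chapter~1]{Gr}.

A measure $\mu$ with compact support $F$ is called a \emph{$1$-measure} if there are
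$c_1,c_2>0$ such that $c_1r\le\mu(\overline{B(x,r)})\le c_2r$ for all $x\in F$ and
$0<r\le1$.

\end{document}
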